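\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}
\newcommand{\Af}{\mathbf A_f}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}\newcommand{\NS}{\mathrm{NS}}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\title{Counter-examples to the Torelli problem for the whole integral cohomology of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $X$ be an irreducible symplectic manifold of dimension $2n$, with Beauville--Bogomolov form $q$ on $H^2(X,\Z)$ ([Be]). Namikawa [Na] found that the Hodge lattice $(H^2(X,\Z),q)$ does not determine the bimeromorphic class of $X$. His example is the pair of generalized Kummer fourfolds $K^2(T)$, $K^2(T^*)$, where $T$ is a suitable complex torus and $T^*$ is its dual.

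For the known deformation types, the extent of this failure follows from Verbitsky's Torelli theorem [Ve] and the computation of the monodromy groups. There is no failure for the type $K3^{[2]}$ or for O'Grady's types ([Ma2], [MR], [On]). For the other types put
$$
\begin{array}{lll}
m=n+1, & \tau=2^{r} & \text{(Kummer type, $n\ge 2$)},\\
m=n-1, & \tau=2^{r-1} & \text{(type $K3^{[n]}$, $n\ge 3$)},
\end{array}
$$
where $r$ is the number of primes dividing $m$. A Hodge lattice then belongs to at most $\tau$ bimeromorphic classes of the given type, and a very general one to exactly $\tau$ ([Ma2], [Mo], [Ma4]).

The natural remedy is to add the other cohomology groups (cf.\ [Hu2, 1.1]). With rational coefficients they are governed by $H^2$ (cf.\ [So]). The integral groups contain more: Markman [Ma2] and O'Grady [OG] use $H^4(X,\Z)$ and $H^3(X,\Z)$ to detect isometries of $H^2$ which are not monodromy operators. By a {\em total Hodge isometry} we mean an isomorphism of graded groups $\phi:H^*(X,\Z)\to H^*(Y,\Z)$ which preserves the Hodge structure in every degree, the Poincar\'e pairing, and the form $q$.

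\head{Total Torelli Problem}: {\em Are two deformation equivalent irreducible symplectic manifolds bimeromorphic whenever they admit a total Hodge isometry?}

\head{Polarized Total Torelli Problem}: {\em Is this true at least when the total Hodge isometry takes an ample class to an ample class?}
\medskip

We answer the first problem negatively in every known deformation type for which $H^2$ is insufficient, with the largest possible number of examples. We answer the second negatively in every dimension $2n\ge4$.

\head{Theorem}. {\em In each of the above deformation types there are projective manifolds $X_1,\dots,X_\tau$, no two of which are birational, with the following properties.

(1) Any two of them admit a total Hodge isometry.

(2) For every prime $p$, the rings $H^*(X_i,\Z_{(p)})/\mathrm{torsion}$ are isomorphic as graded rings with Hodge structure.

(3) For Kummer type, $X_1=K^n(A)$ and $X_2=K^n(A^*)$ for an Abelian surface $A$. Between these two there is a total Hodge isometry which takes an ample class to an ample class and which, modulo torsion, preserves all cup products of total degree $\le n$.}
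\medskip

In (2) one cannot replace $\Z_{(p)}$ by $\Z$ (Remark 2). Paragraphs {\bf 1}--{\bf 3} are preparatory. In {\bf 4}--{\bf 6} we compare the cohomology lattices prime by prime, and then globally by strong approximation, as in the Eichler--Kneser theory of genera. The examples are constructed in {\bf 7} and {\bf 8}. In {\bf 9} and {\bf 10} we treat $K^n(T)$ and $K^n(T^*)$ for an arbitrary torus $T$, and find that Namikawa's projective fourfolds already admit a total Hodge isometry.

\head{1}. Let $S$ be a complex torus of dimension 2 or a K3 surface, and let $X$ be $K^n(S)$ or $S^{[n]}$ accordingly. Write $H=\bigoplus H^j$ for $H^*(X,\Z)$ modulo torsion. The manifolds we compare are diffeomorphic, so an additive isomorphism modulo torsion lifts to the full cohomology groups. We have
$$\Lambda:=H^2=\Lambda_0\oplus\Z\delta,\qquad \Lambda_0=H^2(S,\Z),\qquad q(\delta)=-2m,$$
and the period $\omega$ of $X$ is that of $S$. The rank of $\Lambda$ is odd. A subscript $p$ denotes the tensor product with $\Z_p$, and $R_x$ is the reflection in $x$.

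An isometry acts on $D=\Lambda^\vee/\Lambda\cong\Z/2m$ by an integer $u$ with $u^2\equiv1$ mod $4m$. So it acts on $D_p$ by a sign $\chi_p$ if $p\mid m$, and trivially otherwise. Define a normal subgroup $\Gamma\subset O(\Lambda)$ by the condition $g|_D=\det g$ in the torus case, and $g|_D=\pm1$ in the K3 case. It has index $\tau$ and contains $-1$ and $R_\delta$. The monodromy group of $\Lambda$ consists of the elements of $\Gamma$ which preserve the orientation of positive three-spaces ([Ma2], [Mo], [Ma4]).

By the surjectivity of the period map [Hu1], each $g\in O(\Lambda)$ gives a deformation $X_g$ of $X$ whose period is $g\omega$ when its cohomology ring is identified with that of $X$ by a parallel transport. Every deformation of $X$ with the same Hodge lattice is of this form. By the Torelli theorem ([Ve], [Ma3, Theorem 1.3]), $X_g$ and $X_{g'}$ are bimeromorphic if and only if an element of $\Gamma$ takes the line of $g\omega$ to that of $g'\omega$. Hence:

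\smallskip
$(*)$ {\em If all Hodge isometries of $\Lambda$ lie in $\Gamma$, then the $\tau$ cosets of $\Gamma$ give pairwise non-bimeromorphic manifolds $X_g$.}

\head{2}. Let $G=\GSpin(\Lambda_\Q)$ be the even Clifford group, with projection $x\mapsto\bar x$ onto $SO(\Lambda_\Q)$ and norm character $\nu$. The spinor norm of $\bar x$ is $\nu(x)$ modulo squares. By Verbitsky and Looijenga--Lunts ([LL], [GKLR, \S2]), the Lie algebra generated by the Lefschetz operators and their duals contains $\mathfrak{so}(\Lambda_\Q)$, which acts on $H_\Q$ by derivations of degree zero. The Weil operator, equal to $(s-t)\sqrt{-1}$ on $H^{s,t}$, belongs to $\mathfrak{so}(\Lambda_\R)$.

We integrate this action and let a scalar $\mu$ act on $H^j_\Q$ by $\mu^j$. This gives a representation $\rho$ of $G$ by graded algebra automorphisms. A graded algebra automorphism which is trivial on $H^2$ commutes with the Lefschetz operators. It therefore commutes with $\rho$ and preserves the Hodge structure of every $X_g$. It also preserves the Poincar\'e pairing. Put
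$$\rho_j(x)=\nu(x)^{-\lfloor j/2\rfloor}\rho(x)|_{H^j}.$$
For even $j$ this depends only on $\bar x$, and $\rho_{2n}$ acts by isometries.

We describe $\rho$ on $G_0=\GSpin(\Lambda_{0,\Q})$. In the K3 case, let $x\in G_0$ act on $H^0(S)$, $H^2(S)$, $H^4(S)$ by $1$, $\nu(x)\bar x$, $\nu(x)^2$. In the torus case
$$G_0=\{(b,t)\in GL(H^1(S,\Q))\times\mathbf G_m:\det b=t^2\},$$
with $\nu(b,t)=t$ and $\overline{(b,t)}=t^{-1}\wedge^2b$. Let $(b,t)$ act on $H^*(S)$ by $\wedge^*b$.

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a partition of $n$ in the K3 case, and of $n+1$ in the torus case. Put $c(\lambda)=\sum(\lambda_i-1)$. Let $S_\lambda$ be $S^k$ in the K3 case. In the torus case let
$$S_\lambda=\{x\in S^k:\textstyle\sum\lambda_ix_i=0\}\cong S[d]\times S^{k-1},\qquad d=\gcd(\lambda_i).$$
The incidence cycles in $S_\lambda\times X$ induce an isomorphism of Hodge structures
\begin{equation}\label{dec}
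H^j_\Q\cong\bigoplus_\lambda H^{j-2c(\lambda)}(S_\lambda,\Q)^{\mathrm{Aut}\,\lambda}(-c(\lambda))
\end{equation}
([GS], [CM]). It is compatible with deformations of $S$, and with Galois actions if $S$ is defined over $\Q$.

Let $G_0$ act on the right side through $H^*(S)$, trivially on $H^0(S[d])$, and by $\nu$ on $\Q(-1)$. This action equals $\rho$. Indeed, the two agree on scalars, and their differentials agree on the Weil operator of every deformation of $S$. These operators span an ideal of the simple Lie algebra $\mathfrak{so}(\Lambda_{0,\R})$, hence all of it.

Fix $\epsilon\in G_0(\Q)$ over $-1\in SO(\Lambda_0)$, taking $\epsilon=(1,-1)$ in the torus case. It is central in $G_0$, so $\rho_j(\epsilon)$ is an involution of the Hodge structure $H^j_\Q$.

\head{3}. Let $\Af$ be the ring of finite ad\`eles and put $\hat H=H\otimes\hat\Z$. Call an operator {\em integral} if it maps $\hat H$ (or $\hat H^j$) onto itself. We use strong approximation [PR, Theorem 7.12] in the following form. Let $C$ be a simply connected, almost $\Q$-simple group acting on $H^j_\Q$, with $C(\R)$ non-compact. Then $C(\Q)$ is dense in $C(\Af)$. So each element of $C(\Af)$ is a rational element times an integral one.

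Let $\mathcal K\subset G(\Af)$ be the open subgroup of those $k$ for which $\nu(k)\in\hat\Z^\times$, and $\bar k$ preserves $\Lambda\otimes\hat\Z$ and is trivial on $D$. We note:

\smallskip
$(**)$ {\em An element of $SO(\Lambda_p)$ which is trivial on $D_p$ has a lift in $G(\Q_p)$ of unit norm.}
\smallskip

In fact, it extends to an even unimodular $\Z_p$-lattice, by the identity on the orthogonal complement. For such a lattice $\GSpin(\Z_p)\to SO(\Z_p)$ is surjective.

\head{Lemma 1}. {\em For every $k\in\mathcal K$ there is a graded algebra automorphism $c$ of $H_\Q$, trivial on $H^2$, such that $c\rho(k)$ is integral. In the torus case $\rho(\epsilon)$ is integral.}
\medskip

{\em Proof}. The elements $k$ with this property form an open subgroup of $\mathcal K$. It contains every $k\in\mathcal K\cap\Spin(\Lambda_\Q)(\Q)$: by {\bf 1}, $\bar k$ is induced by a monodromy operator $\gamma$ of $H$, and we take $c=\gamma\rho(k)^{-1}$. By strong approximation it contains all $k\in\mathcal K$ of norm 1. It remains to find in it one element of each norm $t\in\hat\Z^\times$.

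The assertion is invariant under deformations of $S$. So we may assume that $S$ is an Abelian surface $A$ over $\Q$, or its Kummer surface. Choose $\sigma\in\mathrm{Gal}(\bar\Q/\Q)$ acting on $\hat\Z(-1)$ by $t$. It acts on $H^1(A,\hat\Z)$ by a matrix $b$ with $\det b=t^2$, and on $\hat H$ by a ring automorphism.

If $S=A$, then (\ref{dec}) shows that $\sigma=\pi(b)\rho(b,t)$, where $\pi(b)$ is given by the permutations which $b$ induces on the sets $S[d]$. This operator is rational and trivial on $H^2$. It is multiplicative because $\sigma$ and $\rho(b,t)$ are. So $k=(b,t)$ and $c=\pi(b)$ will do.

If $S$ is the Kummer surface, $t^{-1}\sigma$ acts on $H^2(A)\subset H^2(S)$ by $t^{-1}\wedge^2b$, and permutes the sixteen exceptional classes through $GL_4(\mathbf F_2)$. That group is perfect, so the permutation has trivial determinant and spinor norm. Hence $t^{-1}\sigma=\bar k$ on $H^2(S)$, for some $k\in G_0(\Af)\cap\mathcal K$ of norm $t$. By (\ref{dec}), $\sigma=\rho(k)$.

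Finally let $S=A$ and let $\sigma$ be complex conjugation, so that $t=-1$ and $b\in SL_4(\Z)$. The matrix $b$ is also a monodromy of complex tori, and as such it acts on $H$ by $\pi(b)\rho(b,1)$. Dividing, we see that $\rho(1,-1)$ is integral. \hfill$\square$

\head{4}. A projective surface $S$ as above is {\em of CM type} if the Hodge group of $H^2(S,\Q)$ is commutative.

\head{Proposition 1}. {\em Assume that $\NS(S)$ contains a class $e$ with $e^2/2$ prime to $m$. Let $Y$ be deformation equivalent to $X$, with a Hodge isometry $H^2(X,\Z)\to H^2(Y,\Z)$.

(a) For any finite set of primes, there is an isomorphism $H^*(X,\Q)\to H^*(Y,\Q)$ of graded algebras with Hodge structure which identifies the integral lattices at these primes.

(b) The Hodge structures $H^j(X,\Z)$ and $H^j(Y,\Z)$ are isomorphic for all $j$.

(c) If $S$ is projective of CM type, the given isometry extends to a total Hodge isometry.}
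\medskip

({\em Proof of (a)}): Write $Y=X_g$. Since $g$ and $-g$ give the same period, we may assume $\det g=1$. Let $\tilde g\in G(\Q)$ be a lift. The even Clifford algebra of the plane $\langle e,\delta\rangle$ is the quadratic \'etale algebra $F=\Q[e\delta]$. The torus $F^\times\subset G$ commutes with the Weil operator, because $e$ and $\delta$ are Hodge classes. On this torus $\nu$ is the norm of $F$.

For $p\mid m$, the rotation $\overline{e\delta}=R_eR_\delta$ preserves $\Lambda_p$ and is $-1$ on $D_p$. Put $z_p=\mu_p\,e\delta$ if $p\mid m$ and $\chi_p(g)=-1$, and $z_p=\mu_p$ otherwise. By $(**)$, we can choose the scalars $\mu_p$, almost all equal to 1, so that $z=(z_p)$ satisfies $\tilde gz\in\mathcal K$. Take $c$ for this element as in Lemma 1, and put $\Psi=c\rho(\tilde g)$. Then $\Psi$ is an isomorphism $H^*(X,\Q)\to H^*(Y,\Q)$ of algebras with Hodge structure, and $\Psi\rho(z)$ is integral. If $z_0\in F^\times$ is close to $z_p$ at the given primes, then $\Psi\rho(z_0)$ proves (a).

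Put $\Psi_j=c\rho_j(\tilde g)$. The map $\Psi_{2n}$ is an isometry. Since $\nu(\tilde gz)$ is a unit, $\Psi_j\rho_j(z)$ is integral. So for (b) it suffices to find an automorphism $f$ of the Hodge structure $H^j(X,\Q)$ with
\begin{equation}\label{goal}
f\hat H^j=\rho_j(z)\hat H^j,
\end{equation}
and to take $\Psi_jf$. For (c) it suffices that $f$ be an isometry when $j=2n$. We then use the given isometry in degree 2, the isomorphisms (b) in the other degrees below $2n$, and their inverse transposes in degrees above $2n$.

\head{5}. ({\em Proof of (b)}): Put $\iota=\rho_j(\epsilon)$. Conjugation by $\epsilon$ induces the non-trivial automorphism $x\mapsto x'$ of $F$. The characters of $F^\times$ in $\rho_j$ have the form $x^s(x')^t$, where $s+t$ is 0 for even $j$ and 1 for odd $j$. Decompose $H^j_\Q=\bigoplus V_w$ according to $w=|s-t|$.

The torus acts trivially on $V_0$. For $w>0$, the two weight spaces define an $F$-module structure on $V_w$ for which $\rho_j(x)$ is multiplication by $x^s(x')^t$, with $s>t$. The involution $\iota$ is antilinear. Thus $F\oplus F\iota\cong M_2(\Q)$ acts on $V_w$ by Hodge endomorphisms. In this matrix algebra $\iota$ has eigenvalues $1,-1$, and $\rho_j(z)$ has determinant $\nu(z)^{s+t}$.

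If $j$ is even, then $\rho_j(z)\in\prod_{w>0}SL_2(\Af)$, and strong approximation gives (\ref{goal}). If $j$ is odd, we may assume that $S$ is a torus, since otherwise $H^j=0$. Put
$$\Delta(u)=\frac{u+1}2+\frac{u-1}2\,\iota .$$
This is multiplicative in $u$ and has determinant $u$ in each factor. By Lemma 1 it is integral for $u\in\hat\Z^\times$. Write $\nu(z)=u_0u$ with $u_0\in\Q^\times$ and $u\in\hat\Z^\times$. Then $\Delta(u_0)^{-1}\rho_j(z)\Delta(u)^{-1}$ lies in $\prod SL_2(\Af)$, and (\ref{goal}) follows as before.

\head{6}. Now let $S$ be projective. Let $M_0\subset H^{2n}_\Q$ be the space of Hodge classes; the intersection form is non-degenerate on it. We extend isometries of $M_0$ by the identity on $M_0^\perp$.

\head{Lemma 2}. {\em If $\dim M_0\ge5$, every element of $O(M_0)(\Af)$ is an element of $O(M_0)(\Q)$ times an integral element.}
\medskip

{\em Proof}. We first find, for each $p$, classes $x,y\in(M_0\cap H^{2n})_p$ with $x^2=0$ and $xy=\pm1$.

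Let $n\ge3$ and put $l=n-1$. We use the Nakajima operators $\mathfrak q_i$ and their intersection formulas [Nak]. These operators preserve integral classes. Also $\frac1l\mathfrak q_l(1)|0\rangle=\pm c_{l-1}(\mathcal O^{[l]})$ is integral [Le, Theorem 4.6]. In the K3 case take
$$x=\mathfrak q_1(1)\mathfrak q_l(\mathrm{pt})|0\rangle,\qquad y=\tfrac1l\,\mathfrak q_1(\mathrm{pt})\mathfrak q_l(1)|0\rangle.$$
In the torus case, let $\Phi:H^*(S^3)\to H^*(S^{[n+1]})$ be the map $\mathfrak q_1\mathfrak q_1\mathfrak q_l|0\rangle$, and let $P_i$ be the point class of the $i$-th factor. Take for $x,y$ the restrictions to $X$ of the integral classes $\frac12\Phi(P_3)$ and $\frac1l\Phi(P_2)$. Since $X$ is a fiber of the summation map, classes $\xi,\eta$ of even degree satisfy
$$\int_X\Phi(\xi)\Phi(\eta)=\pm\, l\int_{S^3}\xi\cdot(\eta+(12)^*\eta)\cdot[S_{(1,1,l)}].$$
Now $P_3^2=0$ and $\int P_1P_3[S_{(1,1,l)}]=\int P_2P_3[S_{(1,1,l)}]=1$. So $x^2=0$ and $xy=\pm1$.

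Let $n=2$, so that $S$ is a torus. Then $b_4=108$ and $h^{3,1}=5$ by (\ref{dec}), and hence
\begin{equation}\label{four}
H^4_\Q=\Sym^2\Lambda_\Q\oplus V,\qquad\dim V=80,
\end{equation}
where the orthogonal complement $V$ is of type $(2,2)$ for every period. As $H^4$ is unimodular, the discriminant group of $M_0\cap H^4$ needs at most 28 generators. So $(M_0\cap H^4)_p$ has a unimodular summand of rank $\ge52$. This summand is isotropic, and therefore contains a pair $x,y$.

We may assume $xy=1$. The plane $\langle x,y\rangle$ is an orthogonal summand of $H^{2n}_p$. It contains a vector of square 1 or 2, and so admits a reflection. For $u\in\Z_p^\times$ it admits the rotation
$$x\mapsto ux,\qquad y\mapsto u^{-1}y+\tfrac12(u-u^{-1})(y^2)\,x,$$
of spinor norm $u$. Next, choose a non-zero isotropic $v\in\NS(X)_\R$. Then $v^n$ is a non-zero isotropic vector of $M_{0,\R}$. By Meyer's theorem $M_0$ is isotropic, so every non-zero rational number is the spinor norm of a rational rotation.

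Consequently, after multiplying on the right by an integral element and on the left by a rational one, the given element has trivial determinant and spinor norm at all primes. It then lifts to $\Spin(M_0)(\Af)$, where strong approximation applies. \hfill$\square$
\medskip

({\em Proof of (c)}): By {\bf 2}, the Hodge group of $H^{2n}_\Q$ is a torus, and its real points are compact. The isotypic decomposition $H^{2n}_\Q=M_0\oplus\bigoplus_{i>0}M_i$ is orthogonal. For $i>0$, the torus generates a CM field $E_i\subset\mathrm{End}(M_i)$, and the intersection form on $M_i$ is the trace of a Hermitian form over $E_i$. The group of Hodge isometries is thus $O(M_0)\times\prod U(M_i)$.

Put $N=\NS(X)_\Q$. The transcendental part of $H^2(S)$ has even rank, so $\dim N\ge3$. In particular $\dim M_0\ge\dim\Sym^nN\ge6$. The real Lie algebra of $SO(N)$ is simple and non-compact. Hence $\rho_{2n}$ maps $SO(N)$ into $SO(M_0)\times\prod SU(M_i)$, and $SU(M_i)$ is non-compact over $\R$ whenever $SO(N)$ acts non-trivially on $M_i$.

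Now $\bar z\in SO(N)(\Af)$. Apply Lemma 2 to the component of $\rho_{2n}(z)$ on $M_0$, and strong approximation in $SU(M_i)$ to each of its other non-trivial components. This gives an isometry $f$ satisfying (\ref{goal}). \hfill$\square$

\head{7}. We now look for a surface to which both $(*)$ and Proposition 1(c) apply. Choose a positive integer $a$, prime to $2m$, such that

(i) every square-free divisor $d\ne1$ of $2m$, positive or negative, is a quadratic non-residue modulo some prime factor of $a$;

(ii) for every prime $p\mid m$, writing $m=p^vm'$ with $p\nmid m'$, the number $-am'$ is not a square modulo $p$ (modulo 4 if $p=2$).

To do so, take one prime for each $d$ in (i), and multiply by a further factor given by the Chinese remainder theorem. Let $f_1,f_1'$ and $f_2,f_2'$ be standard bases of two orthogonal hyperbolic planes in $\Lambda_0$. Put
$$e=f_1+af_1',\qquad w=f_2-amf_2',\qquad N=\Z e\oplus\Z\delta\oplus\Z w.$$
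The complement $N^\perp\subset\Lambda_0$ has signature $(2,2)$ or $(2,18)$.

The group $O(N^\perp)$ acts properly discontinuously on the period domain of $N^\perp$. So the points with stabilizer $\pm1$ form a non-empty open set $\Omega$. Choose $\xi_0\in\mathfrak{so}(N^\perp_\R)$ with distinct non-zero eigenvalues and with an eigenvector in $\Omega$. Every nearby element also has an eigenvector in $\Omega$.

The generic characteristic polynomial on $\mathfrak{so}(N^\perp)$ is irreducible, since the Weyl group permutes its roots transitively. By Hilbert's irreducibility theorem, with approximation at the real place [La, Chapter 9], there is a rational $\xi$ near $\xi_0$ with irreducible characteristic polynomial. Let $\omega\in\Omega$ be an eigenvector of $\xi$, and let $S$ be a torus or a K3 surface with period $\omega$.

This surface is projective, since $e^2>0$. The field $\Q[\xi]$ acts on $N^\perp_\Q$ by Hodge endomorphisms, and $N^\perp_\Q$ has dimension one over it. Hence $S$ is of CM type and $\NS(X)=N$.

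\head{Proposition 2}. {\em For this surface $S$, every Hodge isometry of $\Lambda$ lies in $\Gamma$.}

\head{8}. ({\em Proof of Proposition 2}): Write $\theta$ for the spinor norm. We first show that, if $p\mid am$ and $h\in SO(\Lambda_p)$ is trivial on $N^\perp$ and on $D_p$, then
\begin{equation}\label{spin}
\theta(h)\in(1+am\Z_p)\,\Q_p^{\times2}.
\end{equation}
We have $(h-1)\Lambda_p^\vee\subset N_p$. The vectors $e-2af_1'$ and $w+2amf_2'$ lie in $N^\perp$, and $\delta\in2m\Lambda^\vee$. So in the basis $e,\delta,w$, the columns of $B=\frac12(h-1)|_{N_p}$ are divisible by $a$, $m$, $am$. All its $2\times2$ minors, and its determinant, are therefore divisible by $am$. From $\det(1+2B)=1$ we get $am\mid\mathrm{tr}\,B$. Hence $\det(1+B)\equiv1$ mod $am$. Now (\ref{spin}) follows from Zassenhaus' formula $\theta(h)=\det\frac{1+h}2$, valid when this determinant is non-zero [Za].

Let $h$ be a Hodge isometry of $\Lambda$. It is $\pm1$ on $N^\perp$, because $\omega\in\Omega$. Multiplying by $-1$ and $R_\delta$ if necessary, we may assume that $h$ is trivial on $N^\perp$ and that $\det h=1$. By $(**)$, $\theta(h)$ is represented by a square-free divisor of $2m$. By (\ref{spin}), it is a square at each prime dividing $a$. So $\theta(h)=1$ by (i).

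Suppose that $\chi_p(h)=-1$ for some $p\mid m$. Then (\ref{spin}) applies to $hR_eR_\delta$ and gives $-am\in(1+m\Z_p)\Q_p^{\times2}$. So $v$ is even and $-am'$ is a square modulo $p^v$, contrary to (ii). Thus $h$ is trivial on $D$, and $h\in\Gamma$. \hfill$\square$
\medskip

The manifolds $X_g$ are projective by Huybrechts' criterion [Hu1]. Therefore $(*)$ and Propositions 1 and 2 prove the Theorem, except for (3).

\head{9}. Let $T$ be any complex torus of dimension 2. Shioda [Sh] constructed a Hodge isometry $H^2(T,\Z)\to H^2(T^*,\Z)$; we choose its sign so that it preserves the positive cones. Sending $\delta$ to $\delta$, we obtain the isometry $\phi_T:H^2(K^n(T),\Z)\to H^2(K^n(T^*),\Z)$ used in [Na]. In dual bases of $H^1$, Shioda's map is, up to sign, the star operator of $\wedge^2\Z^4$. So $K^n(T^*)=X_g$ with $g\in O(\Lambda_0)$ and $\det g=-1$. In particular $g\notin\Gamma$.

\head{Proposition 3}. {\em For every $T$, the isometry $\phi_T$ extends to an isomorphism of the truncated rings $H^{\le n}(K^n(T),\Z)$ and $H^{\le n}(K^n(T^*),\Z)$, taken modulo torsion, which preserves the Hodge structures.}
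\medskip

{\em Proof}. Put $X=K^n(T)$. Let $\mathcal M=T^{[m]}\times T^*$ be the moduli space of rank one sheaves. Its universal sheaf $\mathcal E$ is the universal ideal tensored with the normalized Poincar\'e bundle. Take a homogeneous basis $x_0=1,x_1,\dots,x_{15}$ of $K^*_{\rm top}(T)=H^*(T,\Z)$, and write $[\mathcal E]=\sum x_i\otimes e_i$. As $c_1(e_0)=0$, the classes $e_i$ define a map
$$\mathcal M\to\mathcal B=BSU\times BU^7\times U^8 .$$
To study its topology we may take $T$ projective. By [Ma1], $H^*(\mathcal M,\Z)$ is torsion-free and is generated by the Chern classes of the $e_i$, which have half-integer indices for odd $e_i$. By G\"ottsche's formula, $\mathcal M$ and $\mathcal B$ have the same Betti numbers in degrees $\le m$. So the map is bijective on homology in these degrees, and hence also on the fundamental group $\pi=\Z^8$.

The universal covers are homotopy equivalent to $X$ and to $\tilde{\mathcal B}=BSU\times BU^7\times SU^8$. Their relative chain complex is a complex of finitely generated free $\Z[\pi]$-modules. It becomes acyclic in degrees $\le m$ modulo the maximal ideal $(p,I)$, where $I$ is the augmentation ideal. By Nakayama's lemma, so does its localization at $(p,I)$. Since $\pi$ acts trivially on $H_j(\tilde{\mathcal B})$ and $p$ is arbitrary, $H_j(X)\to H_j(\tilde{\mathcal B})$ is surjective for $j\le m$.

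For $j\le n$, only partitions with $d=1$ occur in (\ref{dec}), so $T[m]$ acts trivially on $H^j_\Q$. Since $H^*(\mathcal M,\Q)=H_\Q^{T[m]}\otimes H^*(T\times T^*,\Q)$, we get $b_j(X)=b_j(\tilde{\mathcal B})$ for $j\le n$. Thus $H^{\le n}=H^{\le n}(\tilde{\mathcal B},\Z)$. In other words, in this range $H$ is the free graded-commutative ring on the classes $c_k(e_i)$ with $k\ge1$, other than $c_1(e_0)$.

Define $\alpha:H^*(T,\Z)\to H^*(T^*,\Z)$ by the identity on $H^0$ and $H^4$, by Shioda's map on $H^2$, and by the dualities $H^1(T)\cong H^3(T^*)$ and $H^3(T)\cong H^1(T^*)$. It commutes with the Weil operators. Let $e_i'$ be the K\"unneth factors for $T^*$ in the basis $\alpha(x_i)$. Then $c_k(e_i)\mapsto c_k(e_i')$ defines an isomorphism $\phi$ of the truncated rings. It equals $\phi_T$ on $H^2$, because the non-zero $c_1(e_i)$ are $\delta$ and the negatives of the basis of $H^2(T)$ dual to the $x_i$.

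Finally, $\alpha\otimes\phi$ takes $\sum x_i\otimes\mathrm{ch}_k(e_i)$ to $\sum\alpha(x_i)\otimes\mathrm{ch}_k(e_i')$. Both tensors are sums of Hodge classes. So $\phi$ commutes with the Weil operators on the rational generators $\mathrm{ch}_k(e_i)$, and hence everywhere. \hfill$\square$
\medskip

For the Abelian surface $A$ of {\bf 7}, use Proposition 3 in degrees $\le n$ when assembling the total Hodge isometry in {\bf 4}. If $L$ is ample on $A$, then $kL-\delta$ and its image under $\phi_A$ are ample for large $k$, as in [Na]. This proves (3) of the Theorem.

\head{10}. In dimension four the hypotheses on the surface can be dropped.

\head{Proposition 4}. {\em For every $T$ and $j$, the Hodge structures $H^j(K^2(T),\Z)$ and $H^j(K^2(T^*),\Z)$ are isomorphic. For every Abelian surface $T$, the isometry $\phi_T$ extends to a total Hodge isometry.}
\medskip

{\em Proof}. By [KM] (see also [OG, \S2]), $H^3\cong H^3(T,\Z)\oplus H^1(T,\Z)(-1)$, which is symmetric in $T$ and $T^*$. By duality only $H^4$ remains. Take $g$ as in {\bf 9}. In terms of (\ref{four}), $\psi=\Sym^2g\oplus1$ is a rational Hodge isometry. Put $P=H^4\cap\Sym^2\Lambda_\Q$ and $P'=H^4\cap V$.

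For $p\ne3$, apply $(**)$ and Lemma 1 to $-g$. We obtain $f_p\in O(V)(\Q_p)$ such that $\psi f_p$ preserves $H^4_p$. In particular $\psi$ preserves $P_p$.

In the same way, $P_3$ is stable under $SO(\Lambda_{0,3})$. Consider the sign changes in an orthogonal basis of $\Lambda_{0,3}$. The lattice $P_3$ is the direct sum of its eigenlattices for the even sign changes. The characters occurring in $\Sym^2\Lambda$ involve at most two of the six signs, so they remain distinct on the even subgroup. Thus $P_3$ is stable under all sign changes, and hence under $O(\Lambda_{0,3})$. Therefore $\psi$ preserves $P$.

The unimodular lattice $H^4$ is glued from $P$ and $P'$ along their discriminant groups, which need at most 28 generators. Since $P'$ has rank 80, every automorphism of $(P')^\vee/P'$ lifts to $GL((P')^\vee)$. This proves the first assertion.

Over $\Z_3$, every isometry of the discriminant form lifts to an isometry of the lattice [Ni, Theorem 1.9.5]. So an element $f_p$ as above exists for $p=3$ also. We may take $f_p=1$ for almost all $p$. If $T$ is projective, Lemma 2 replaces $(f_p)$ by a rational isometry $f$ of $M_0$, and $\psi f$ is an integral Hodge isometry. \hfill$\square$

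\head{Remark 1}. If the form on $H^{2n}$ is disregarded, the examples have moduli. Let $S$ be very general with $e\in\NS(S)$, for $e$ as in {\bf 7}. Its Hodge isometries are again $\pm1$ on $N^\perp$, so {\bf 8} applies. We obtain $\tau$ non-birational projective manifolds satisfying (a) and (b) of Proposition 1, which depend on 3 or 19 parameters.

For even $n$, the varieties $K^n(A)$ and $K^n(A^*)$ of the Theorem are also derived equivalent. This follows from Magni [Mag, Theorem 1], because $A$ has a polarization of exponent prime to $n+1$.

\head{Remark 2}. The isomorphisms in (2) of the Theorem cannot be replaced by one over $\Z$. We see this by adapting the monodromy arguments of [Ma2] and [OG]. A graded ring automorphism $\psi$ of $H$ normalizes $\rho$, and it induces an isometry $h$ of $\Lambda$ by the Fujiki relation. By {\bf 1} it is enough to show that $h\in\Gamma$.

In the K3 case we may assume $n\ge4$. By [Ma2, Theorem 1.10], $H^4/\Sym^2H^2$ is a unimodular lattice containing $\Lambda$ primitively with corank one. The embedding respects the Hodge structures of all deformations, so it is equivariant for $\mathfrak{so}(\Lambda_\Q)$. By Schur's lemma, $\psi$ acts by $\pm h$ on this copy of $\Lambda$, and by $\pm1$ on its complement. Hence $h|_D=\pm1$.

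In the torus case $H^3_\Q$ is the spin representation. Normalize the sign of $h$ so that $\det h=1$, and suppose that $\chi_p(h)=-1$. Take $e\in\Lambda_0$ with $e^2=2$. By Schur's lemma and Lemma 1, a scalar multiple of $\rho(e\delta)$ is an automorphism of $H^3_p$. It anticommutes with $\rho(\epsilon)$, so it exchanges the summands $H^3(S)_p$ and $H^1(S)_p$. It multiplies the form $\int xy\,e\,(q^\vee)^{n-2}$ by a unit, where $q^\vee\in H^4_\Q$ is dual to $q$. But the values of this form on the two summands generate non-zero groups in the ratio $1:m$ ([OG, \S2], the constants $\vartheta_1,\vartheta_2$). This is a contradiction.

\head{Question}: {\em Is there a total Hodge isometry between non-birational manifolds which commutes with the cup products with given ample classes? Does the first assertion of Proposition 4 hold for $K^n(T)$ with $n>2$?}
\medskip

We have settled neither. In the first question the relevant groups of Hodge isometries are compact, so strong approximation is not available. In the second, Propositions 1 and 3 leave open the degrees strictly between $n$ and $3n$, for tori having no line bundle of Euler characteristic prime to $n+1$.

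\end{document}
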